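# A PRESENTATION OF THE CONVOLUTION ALGEBRA OF THE CYCLIC QUIVER VARIETY

Claude

*Autonomous unpublished manuscript*

## 1. Introduction and notations.

In [VV1, Theorem 2] Varagnolo and Vasserot constructed a homomorphism from a two-parameter quantum toroidal algebra to the convolution algebra of the cyclic quiver variety. They assumed that the parameters satisfy no multiplicative relation, and they did not describe the image or the kernel. Here we construct the homomorphism for all parameters and turn it into a presentation of the convolution algebra by generators and relations. We also find exactly the parameters for which this presentation holds.

Fix $n\geq3$. Put $I=\mathbb Z/n\mathbb Z$, $\hbar=qt$, $[m]=1+\hbar+\dots+\hbar^{m-1}$ and $\epsilon(z)=\sum_{s\in\mathbb Z}z^s$. Set
$$\zeta_{kk}(z,w)=\frac{z-\hbar w}{z-w},\qquad\zeta_{k,k+1}(z,w)=qz-w,\qquad\zeta_{k,k-1}(z,w)=w-tz,$$
and $\zeta_{kl}=1$ otherwise. The **toroidal algebra** $\mathbf U$ is generated over $\mathbb C[q^{\pm1},t^{\pm1}]$ by the coefficients of the series
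$$\mathbf x_k^\pm(z)=\sum_{s\in\mathbb Z}\mathbf x^\pm_{k,s}z^{-s},\qquad\mathbf h_k^\pm(z)=\sum_{s\geq0}\mathbf h^\pm_{k,\pm s}z^{\mp s},\qquad k\in I.$$
The $\mathbf h$'s commute, the $\mathbf h^\pm_{k,0}$ are invertible, and
$$(1-\hbar^{-1})[\mathbf x^+_k(z),\mathbf x_l^-(w)]=\delta_{kl}\,\epsilon(z/w)\bigl(\mathbf h_k^+(z)-\mathbf h_k^-(z)\bigr),\tag{1.1}$$
$$\mathbf h_k^\pm(z)\,\mathbf x_l^-(w)=\frac{\zeta_{kl}(z,w)}{\zeta_{lk}(w,z)}\,\mathbf x_l^-(w)\,\mathbf h_k^\pm(z),\tag{1.2}$$
$$(z-w)^{\delta_{kl}}\zeta_{lk}(w,z)\,\mathbf x_k^-(z)\mathbf x_l^-(w)=(z-w)^{\delta_{kl}}\zeta_{kl}(z,w)\,\mathbf x_l^-(w)\mathbf x_k^-(z),\tag{1.3}$$
$$\begin{aligned}t\,\mathbf x_k^-(z_1)\mathbf x_k^-(z_2)\mathbf x_{k+1}^-(w)&-(1+\hbar)\,\mathbf x_k^-(z_1)\mathbf x_{k+1}^-(w)\mathbf x_k^-(z_2)\\&+q\,\mathbf x_{k+1}^-(w)\mathbf x_k^-(z_1)\mathbf x_k^-(z_2)+\{z_1\leftrightarrow z_2\}=0.\end{aligned}\tag{1.4}$$
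We also impose (1.4) with $k+1,q,t$ replaced by $k-1,t,q$. The series $\mathbf x^+$ satisfy the same relations (1.2)–(1.4), with all products reversed. This is the algebra of [VV1], with its normalization adjusted. In particular we do not require $\mathbf h^+_{k,0}\mathbf h^-_{k,0}=1$, since this product is not central when $q\neq t$.

A point $(q_0,t_0)\in(\mathbb C^\times)^2$ is **admissible** if neither $q_0$ nor $t_0$ is a root of unity, and $q_0t_0$ is not a root of unity different from $1$. Resonances $q_0^at_0^b=1$ are allowed, for instance $q_0=t_0$ and $q_0t_0=1$.

To each framing $W$ we attach an algebra $\mathbf U_W$. It is obtained from $\mathbf U$ by adjoining tautological classes and imposing one divisibility relation at each vertex. Theorem 2 says that $\mathbf U_W$ maps to the convolution algebra, and that *this map is an isomorphism exactly at the admissible points*. The framing parameters are never localized, and no torsion is discarded.

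For partial flag varieties, surjectivity goes back to [GV], [V]. For any quiver without loops, Nakajima [N2] constructed a one-parameter homomorphism, which is integral modulo torsion. He noted that it is neither injective nor surjective. Fujita [F] studied its completions attached to Dynkin quivers. The toroidal action on localized K-theory is developed in [Ne], and quantum loop algebras are compared with Hall algebras and their doubles in [VV2], [Z]. To our knowledge the convolution algebra of the cyclic quiver had not been determined.

Section 2 contains recollections and the statement of Theorem 1, which describes the relations between tautological classes. Descriptions of another kind come from the Hikita conjecture, see [DK], [O]. Theorem 2 is stated in Section 3 and deduced from Theorem 1 in Section 4. Theorem 1 is proved in Section 5. The reduction to rank one, and the derivation of the Serre relations from integrability, follow [N2]. The stratifications of Section 4.2 are those used in [N1], [SV], [VV2].

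## 2. Quiver varieties.

**2.1.** Let $\Gamma\subset SL_2(\mathbb C)$ be the diagonal cyclic group of order $n$, with simple modules $S_k$, $k\in I$. Let $T=(\mathbb C^\times)^2$, so that $R(T)=\mathbb C[q^{\pm1},t^{\pm1}]$, and put $L=qS_1+tS_{-1}$. For a $\Gamma$-module $V$ put $V_k=\operatorname{Hom}_\Gamma(S_k,V)$ and $v_k=\dim V_k$. We write $v=\sum v_k\alpha_k$ and $|v|=\sum v_k$. Fix a $\Gamma$-module $W\neq0$. Put $G_W=GL_\Gamma(W)\times T$ and let $T_W$ be a maximal torus.

A **triple** consists of $\Gamma$-linear maps $B:V\to L\otimes V$, $i:W\to\hbar V$, $j:V\to W$ with $B\wedge B=ij$. It gives complexes
$$V_k\to E_k\to\hbar V_k,\qquad E_k=W_k\oplus qV_{k-1}\oplus tV_{k+1}.\tag{2.1}$$
A **subtriple** is a $B$-stable $\Gamma$-submodule containing $\operatorname{Im}i$. A triple is **stable** if $\operatorname{Ker}j$ contains no nonzero $B$-stable subspace.

The stable triples of dimension $v$ have a smooth moduli space $\Lambda_v$, with a projective map $\pi$ to the affine quotient [N1]. The affine quotients are embedded in one another by adding zero representations. Thus $\pi$ is unchanged on passing to a subtriple with nilpotent quotient. Let $Z_{v,v'}\subset\Lambda_v\times\Lambda_{v'}$ be the fiber product with respect to $\pi$.

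We use the same letters for vector spaces and for the associated bundles. By stability $V_k$ is a subbundle of $E_k$. Put
$$D_k=E_k-V_k,\qquad H_k=D_k-\hbar V_k,\qquad h_k=\operatorname{rank}H_k.$$
For a class $X=\sum x_a-\sum y_b$ put $X(u)=\prod(u-x_a)/\prod(u-y_b)$, expanded in $u^{-1}$ when a series is needed. For a vector bundle put $\wedge X=\prod(1-x_a)$.

**2.2.** We write $K(X)$ for the complexified Grothendieck group of equivariant coherent sheaves. The group is $G_W$ unless another one is specified. Let $\mathbb k$ be obtained from $R(T)$ by inverting $1-q^m$, $1-t^m$ and $[m]$ for all $m\geq1$. Its maximal ideals are the admissible points. The words "over $\mathbb k$" mean that scalars are extended to $\mathbb k$. Replacing $G_W$ by $T_W$ is a faithfully flat extension of scalars [CG].

We use Thomason's localization theorem [Th]: after localization at a torus element, the inclusion of its fixed locus induces an isomorphism on all K-groups, higher ones included.

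Write $W=\sum_a\omega_aS_{k_a}$. The $T_W$-fixed points of the $\Lambda_v$ are labelled by multipartitions $(\lambda_a)$. At such a point
$$V=\sum_a\sum_{(i,j)\in\lambda_a}\omega_aq^it^jS_{k_a+i-j},\qquad H=\mathrm{Add}-\hbar\,\mathrm{Rem},\tag{2.2}$$
where Add and Rem are the sums over the addable and the removable boxes [VV1, Lemmas 3, 6, 7]. Put $R_v=R(GL_\Gamma(V)\times G_W)$, and let $J_v$ be the kernel of the tautological map $R_v\to K(\Lambda_v)$.

**Lemma 1.** *(i) The $R(G_W)$-module $K(\Lambda_v)$ is finitely generated, and $J_v$ consists of the elements which vanish at all multipartitions.*

*(ii) Over $\mathbb k$ we have $K(\Lambda_v)=R_v/J_v$.*

*Proof:* A generic cocharacter of $T_W$ which contracts the affine quotient gives an affine paving of $\Lambda_v$. So the $T_W$-equivariant K-group is free of finite rank, and (i) follows by localization.

For (ii) we argue as in [DK], [KPS]. Let $\gamma\in T_W$ lie over an admissible point. The fiber of the K-group at $\gamma$ is $H^*(\Lambda_v^\gamma)$. Split $\Lambda_v^\gamma$ into pieces according to the eigenvalues of $\gamma$ on the $V_k$. By Hensel's lemma, the image of $R_v$ is the sum over the pieces of the subalgebras generated by the Chern classes of the eigenbundles.

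Since $\hbar(\gamma)$ is $1$ or has infinite order, the closure of $\gamma^{\mathbb Z}$ is generated by a torus $A$ and a finite group $F\subset\operatorname{Ker}\hbar$. Each piece of $\Lambda_v^F$ is a Nakajima variety for a covering quiver. By [MN, Corollary 1.5], the $A$-equivariant cohomology of a smooth Nakajima variety is generated by tautological Chern classes. Localizing at a generic point of $\operatorname{Lie}A$ gives the surjectivity at $\gamma$. ∎

**2.3.** The **Hecke correspondence** $C_k$ consists of a point of $\Lambda_v$ and a subtriple $V'$ with $V/V'\simeq S_k$. Put $\mathcal L=V_k/V_k'$. This scheme is smooth of dimension $\frac12(\dim\Lambda_v+\dim\Lambda_{v-\alpha_k})$ [N1, Section 5]. Hence it is a transversal zero locus in two ways:

- It is the zero locus of $D_k\to\hbar\mathcal L$ in the bundle of quotient lines of $V_k$ over $\Lambda_v$.
- It is the zero locus of $\mathcal L\to\hbar V_k$ in the bundle of lines of $D_k$ over $\Lambda_{v-\alpha_k}$.

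The sheaf $\mathcal L^s$ defines classes $f_{k,s}\in K(Z_{v,v-\alpha_k})$ and $e_{k,s}\in K(Z_{v-\alpha_k,v})$. By the two descriptions, they act on tautological classes by the following sums over Chern roots:
$$\begin{aligned}f_{k,s}(g)&=\sum_{z\in V_k}z^sg(V-z)\frac{\wedge(D_k/\hbar z)}{\wedge((V_k-z)/z)},\\ e_{k,s}(g)&=\sum_{z\in D_k}z^sg(V+z)\frac{\wedge(zV_k^*/\hbar)}{\wedge(z(D_k-z)^*)}.\end{aligned}\tag{2.3}$$

Divide $E_k(u)$ by $V_k(u)$ in $R_v[u]$, and let $D_k(u)$ denote the quotient. Let $\mathfrak a_v\subset J_v$ be the ideal generated by the coefficients of the remainders, for all $k$. Formulas (2.3) make sense modulo the ideals $\mathfrak a_v$. For $g$ in $R_{v-\alpha_k}[z^{\pm1}]=R_v[z]/(V_k(z))$ put
$$\rho_k(g)=\operatorname{Res}\frac{g\,D_k(\hbar z)}{V_k(z)}\,dz\in R_v,$$
the sum of the residues at the roots of the denominator. Up to a power of $\hbar$ and a shift of $s$, we have $f_{k,s}(g)=\rho_k(z^sg)$. We write $\rho_k(J_{v-\alpha_k})$ for the image of $J_{v-\alpha_k}[z^{\pm1}]$. It is an ideal, which is zero if $v_k=0$.

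**Theorem 1.** *Over $\mathbb k$ we have $J_v=\mathfrak a_v+\sum_k\rho_k(J_{v-\alpha_k})$.*

## 3. The convolution algebra.

**3.1.** Let $X_1,X_2,X_3$ map equivariantly to a variety $N$, with $X_2$ smooth and proper over $N$. Intersection with the diagonal of $X_2$, followed by direct image, gives a product
$$\star:K(X_1\times_NX_2)\otimes K(X_2\times_NX_3)\to K(X_1\times_NX_3).$$
It is associative and commutes with proper direct images in $X_1$ and $X_3$, see [CG, Chapter 5]. The **convolution algebra** is $K(Z_W)=\bigoplus_{v,v'}K(Z_{v,v'})$.

**3.2.** Put
$$\gamma_k=q^{v_{k+1}-v_k}t^{v_{k-1}-v_k},\qquad\psi_k(z)=(\hbar^{-1}H_k)(z)/H_k(z).$$
Let $\psi_k^\pm(z)\in R_v[[z^{\mp1}]]$ be the two expansions of $\psi_k$. Both are congruent to $1$ modulo $1-\hbar$.

Let $\mathbf U_W$ be the $R(G_W)$-algebra generated by the ring $\bigoplus_{v\in\mathbb N^I}R_v$ and by elements $\mathbf x^\pm_{k,s}1_v=1_{v\mp\alpha_k}\mathbf x^\pm_{k,s}$. Here $1_v$ is the unit of $R_v$, and $1_v=0$ if $v\notin\mathbb N^I$. The relations are the following.

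- **(U1)** The relations of $\mathbf U$ hold, with $\mathbf h_k^\pm(z)1_v=\gamma_k\psi^\pm_k(z)$, and with both sides of (1.1) divided by $1-\hbar^{-1}$.
- **(U2)** If $g\in R_{v+\alpha_k}$ and $g(V+zS_k)=\sum_mz^mg_m$ with $g_m\in R_v$, then $g\,\mathbf x^-_{k,s}=\sum_m\mathbf x^-_{k,s+m}g_m$ and $\mathbf x^+_{k,s}\,g=\sum_mg_m\mathbf x^+_{k,s+m}$.
- **(U3)** The polynomial $V_k(u)$ divides $E_k(u)$, that is, $\mathfrak a_v=0$.

Relation (1.2) is a consequence of (U2). We define other generators $e_{k,s},f_{k,s}$ by
$$1_v\mathbf x^+_{k,s}=(-1)^{w_k+v_{k+1}+1}\det(H_k)^{-1}1_ve_{k,s},\qquad\mathbf x^-_{k,s}1_v=(-1)^{v_{k-1}}\gamma_k\,f_{k,s+h_k}1_v,\tag{3.1}$$
where $H_k,h_k,\gamma_k$ are taken at $v$. They also satisfy (U2). Adding a box $z$ of colour $k$, $k-1$ or $k+1$ multiplies $\det H_k$ by $\hbar^{-1}z^{-2}$, $qz$ or $tz$ respectively. Using this, (1.1) becomes
$$[e_{k,r},f_{l,s}]1_v=\delta_{kl}(-1)^{h_k-1}\det(H_k)\cdot\Bigl(\text{coefficient of }z^{h_k-r-s}\text{ in }\frac{\psi_k^+(z)-\psi_k^-(z)}{1-\hbar^{-1}}\Bigr).\tag{3.2}$$
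Moving the $f$'s to the left and the $e$'s to the right, we get
$$1_v\mathbf U_W1_{v'}=\delta_{vv'}R_v+\sum_{k,s}f_{k,s}1_{v-\alpha_k}\mathbf U_W1_{v'}\qquad\text{if }|v|\geq|v'|.\tag{3.3}$$

**3.3.** We can now state our main result.

**Theorem 2.** *Let $n\geq3$ and $W\neq0$.*

*(a) There is an $R(G_W)$-algebra homomorphism $\Phi:\mathbf U_W\to K(Z_W)$ which takes each element of $R_v$ to its tautological class on the diagonal, and $e_{k,s},f_{k,s}$ to the classes of Section 2.3.*

*(b) Over $\mathbb k$ the map $\Phi$ is an isomorphism.*

*(c) The specialization $\Phi_\tau$ at a point $\tau\in T$ is an isomorphism if and only if $\tau$ is admissible. Moreover, $\Phi_\tau$ is surjective for every $W$ if and only if $\tau$ is admissible.*

**Remarks.** 1. Part (a) gives the homomorphism of [VV1, Theorem 2] with no condition on the parameters.

2. Let $\tau$ be admissible with $q_0t_0\neq1$. The logarithms of the series $\mathbf h_k^\pm(z)1_v$ give the $m$-th power sums of the $H_k$, for all $m\neq0$. These determine the power sums of the $V_k$ through a linear system of determinant $\pm(1-q_0^{mn})(1-t_0^{mn})$. So the specialized convolution algebra is spanned over $R(GL_\Gamma(W))$ by the images of the $\mathbf U1_v$.

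3. Over $\mathbb k$ the relations (1.3) and (1.4) follow from the others, by Lemma 4.

4. We give no presentation at the non-admissible points.

## 4. Proof of Theorem 2.

**4.1.** We need an equivariant case of Gillet's descent [Gi]. It applies in particular to finite closed covers.

**Lemma 2.** *Let $p:X'\to X$ be an equivariant projective map. Suppose that over each stratum of a finite invariant stratification, $p$ is a nonempty disjoint union of projective bundles. Then the sequence*
$$K(X'\times_XX')\xrightarrow{\,p_{1*}-p_{2*}\,}K(X')\xrightarrow{\,p_*\,}K(X)\to0$$
*is exact.*

*Proof:* Let $U$ be an open stratum, $F$ its complement, and $P\subset X'_U$ one of the projective bundles. Pull-back to $P$ is a section $s$ of $p_*$ over $U$, on all higher K-groups. So $p_*$ is surjective, by induction on the number of strata.

Suppose that $p_*\xi=0$. Then $\xi|_U$ is the image of its pull-back to $X'_U\times_UP$. Hence, modulo the image of the first map, $\xi$ comes from some $\xi'\in K(X'_F)$. The localization sequence gives $p_*\xi'=\partial\eta$ with $\eta\in K_1(U)$. Replacing $\xi'$ by $\xi'-\partial s(\eta)$, we may assume that $p_*\xi'=0$ in $K(F)$. We conclude by induction. ∎

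**4.2.** Let $I'\subset I$ have at most two elements. For $d\in\mathbb N^{I'}$ let $\mathcal M_d$ be the $T$-stack of pairs $(N,B)$ with $\dim N=d$ and $B\wedge B=0$. Since $n\geq3$, these are the modules over a preprojective algebra of type $A_1$, $A_1\times A_1$ or $A_2$. They are nilpotent. There are at most four indecomposable ones, and each admits a compatible $T$-action.

Let $\mathcal X_v$ stand for $\mathcal M_v$, $\Lambda_v$ or $Z_{v,v'}$. In the last case, subobjects and quotients refer to the first triple. The stack of extensions $0\to\xi\to\tilde\xi\to N\to0$ has a projective map $p$ to $\mathcal X_{v+d}$ and a map $r$ to $\mathcal M_d\times\mathcal X_v$. It is an open part of the quotient of $\operatorname{Ker}b$ by the first term of the complex
$$\operatorname{Hom}_\Gamma(N,V)\to\operatorname{Hom}_\Gamma(N,L\otimes V\oplus W)\xrightarrow{\ b\ }\operatorname{Hom}_\Gamma(N,\hbar V),$$
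where $W$ is omitted if $\mathcal X=\mathcal M$. The cokernel of $b$ is dual to the space of morphisms $\xi\to N$.

Let $r^!$ be the flat pull-back followed by the tensor product with the Koszul complex of $b$. The formula $\kappa\cdot y=p_*r^!(\kappa\boxtimes y)$ defines the K-theoretic Hall algebra and its actions, see [YZ], [VV2]. Associativity comes from an equality on the stack of two-step extensions, where both pull-backs use the Koszul complex of the off-diagonal blocks of the moment map. So associativity holds with supports. By Section 2.3, the class $f_{k,s}=z^s\in K(\mathcal M_{\alpha_k})$ acts as the convolution with $f_{k,s}$.

Let $\mathbf F$ be the free algebra on the $f_{k,s}$ with $k\in I'$. Map $\mathbf F$ to the Hall algebra, and then take the direct image to the vector space of all $B$. The composite is the shuffle map
$$\operatorname{Sh}(f_{k_1,s_1}\cdots f_{k_m,s_m})=\operatorname{Sym}\Bigl(z_1^{s_1}\cdots z_m^{s_m}\prod_{a<b}\zeta^0_{k_ak_b}(z_a,z_b)\Bigr).$$
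Here Sym is the sum over the permutations of the variables of each colour, and the kernels different from $1$ are
$$\zeta^0_{kk}=\frac{1-z/\hbar w}{1-w/z},\qquad\zeta^0_{k,k+1}=1-w/qz,\qquad\zeta^0_{k,k-1}=1-w/tz.$$

Rewriting a word in terms of $\mathbf x^-$ by (3.1) multiplies these kernels by $\hbar^{-1}z^{-2}$, $qz$, $-tz$. For $\mathbf x^+$, with words read backwards, the factors are $\hbar w^2$, $-(tw)^{-1}$, $(qw)^{-1}$. In both cases $\zeta^0$ becomes $\zeta$, up to a symmetric unit. So the kernel of Sh can be computed with either set of generators. Recall also the identity
$$\operatorname{Sym}\prod_{1\leq a<b\leq m}\frac{z_a-\hbar z_b}{z_a-z_b}=[1][2]\cdots[m].\tag{4.1}$$

Let $\partial_k\mathcal X_v$ be the closed subset of objects having $S_k$ as a quotient. Put $\partial_{kl}=\partial_k\cap\partial_l$.

**Lemma 3.** *The following hold over $\mathbb k$.*

*(i) $K(\partial_k\mathcal X_v)=\sum_sf_{k,s}\cdot K(\mathcal X_{v-\alpha_k})$. Hence $\mathbf F$ maps onto $\bigoplus_dK(\mathcal M_d)$.*

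*(ii) $K(\partial_{kl}\mathcal X_v)=\sum_dK(\partial_{kl}\mathcal M_d)\cdot K(\mathcal X_{v-d})$, where $d\in\mathbb N^{\{k,l\}}$.*

*Proof:* We first prove (ii), allowing $k=l$. Stratify $\partial_{kl}\mathcal X_v$ by the dimension $d$ of the largest quotient supported on $\{k,l\}$. The $d$-th summand is supported on the strata of dimension vector $\geq d$.

The map $p$ identifies the stratum $d$ with the locus where $N\in\partial_{kl}\mathcal M_d$ and $\xi$ has no nonzero quotient supported on $\{k,l\}$. There $b$ is onto. So the stratum is open in a vector bundle stack over an open part of $\partial_{kl}\mathcal M_d\times\mathcal X_{v-d}$, and $r^!$ is surjective onto its K-group.

The stack $\mathcal M_d$ has finitely many points. Their stabilizers are unipotent extensions of products of $T$ and general linear groups. Thus $K(\partial_{kl}\mathcal M_d\times\mathcal X_{v-d})$ is spanned by external products. Now (ii) follows by descending induction on $|d|$.

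The group $K(\mathcal M_{m\alpha_k})$ is the ring of symmetric Laurent polynomials. By (4.1) it is spanned by products of the $f_{k,s}$. So (i) follows from (ii) with $k=l$. ∎

**4.3.** We shall also use the one-vertex version of these constructions. Let $E=\mathbb C^N$, $G=GL(E)\times T$ and $\mathcal N=\operatorname{Hom}(E,\hbar E)$. Put
$$\mathcal T_r=\{(V,\phi)\mid\dim V=r,\ \operatorname{Im}\phi\subset V\subset\operatorname{Ker}\phi\},\qquad\mathbf B=\bigoplus_{r,r'}K^G(\mathcal T_r\times_{\mathcal N}\mathcal T_{r'}).$$
The subset $\partial\mathcal T_r$ is given by $\operatorname{rank}\phi<r$. The algebra $\mathbf B$ is free of rank $4^N$ over $R(G)$, and it acts faithfully on $\bigoplus_rK^G(\mathcal T_r)$, see [V], [CG].

Fix $k$, $v'$ and $(v_l)_{l\neq k}$, and take $E=E_k$. By (2.1), a stable triple consists of a point $(V_k,\phi)\in\mathcal T_{v_k}$ and of the maps which do not involve $V_k$. The remaining equations depend on $(V_k,\phi)$ only through $\phi$. So do stability and the image under $\pi$, because $V_k$ may be replaced by $\operatorname{Im}\phi$. Hence there is a variety $\mathcal Y\to\mathcal N$, independent of $v_k$, such that
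$$Z_{v,v'}=(\mathcal T_{v_k}\times_{\mathcal N}\mathcal Y)\Big/\prod_{l\neq k}GL(V_l).$$
Thus $\mathbf B$ acts on $\bigoplus_{v_k}K(Z_{v,v'})$. By Section 2.3, its elements $e_s,f_s$ act as $e_{k,s},f_{k,s}$.

*Proof of (a).* Relations (U2) and (U3) are clear.

For $k\neq l$, the two intersections which compute $e_{k,r}f_{l,s}$ and $f_{l,s}e_{k,r}$ are transversal. They are canonically isomorphic, compatibly with the projections and the line bundles, see [N1, Section 9] and [N2, Section 10]. This gives (3.2) for $k\ne l$.

For $k=l$ it suffices to check (3.2) in $\mathbf B$, hence on the operators (2.3). In the commutator, the terms which add and remove different roots cancel. The other terms add up to $(-1)^{h_k-1}\det(H_k)(1-\hbar^{-1})^{-1}$ times the sum of the residues of $z^{r+s-h_k-1}\psi_k(z)\,dz$ at the roots of $E_k(z)$. The residue theorem gives (3.2).

A direct expansion shows that (1.3) and (1.4) lie in the kernel of Sh. In their degrees, $K(\mathcal M_d)$ injects into the K-group of the vector space of all $B$. Indeed, the locus $B\wedge B=0$ is a point or the union of two complementary subspaces. In the second case Lemma 2 presents its K-group by two generators and the Koszul relation between two coprime Euler classes. Transposition gives the relations for $\mathbf x^+$. ∎

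**4.4.** In Sections 4.4–4.6 we work over $\mathbb k$.

**Lemma 4.** *If $\mathbf u\in\mathbf F$ and $\operatorname{Sh}(\mathbf u)=0$, then $\mathbf u1_v=0$ in $\mathbf U_W$. This follows from (U2), (U3) and (3.2) alone.*

*Proof:* We use the generators $\mathbf x^-$ and the kernels $\zeta$, and argue by induction on the degree $d\neq0$ of $\mathbf u$. Choose $k\in I'$ with $d_k$ maximal, and put $\mathbf e=\mathbf x^+_{k,0}$.

Compute $[\mathbf e,\mathbf u]1_v$ by (1.1), moving all tautological classes to the right. The result is the image of an element $\mathbf c\in\mathbf F\otimes R_v$. The element $(1-\hbar^{-1})\mathbf c$ is the constant term of
$$\mathbf u^+(z)\mathbf h_k^+(z)-\mathbf u^-(z)\mathbf h_k^-(z),$$
for some series $\mathbf u^\pm(z)$ with coefficients in $\mathbf F$. By (1.2), $\operatorname{Sh}(\mathbf u^\pm(z))$ is an expansion of $\operatorname{Sh}(\mathbf u)/\prod_b\zeta_{k_bk}(z_b,z)$, where $z$ is one variable of colour $k$ and the $z_b$ are the other variables. So $(\operatorname{Sh}\otimes1)(\mathbf c)=0$, since the target has no torsion. By induction, $\mathbf u$ commutes with $\mathbf e$.

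We have $[\mathbf e,\mathbf x^-_{k,0}]1_v=\gamma_k(1-\hbar^{-h_k})/(1-\hbar^{-1})$. Along a string $v+\mathbb Z\alpha_k$ this is the relation of quantum $\mathfrak{sl}_2$, up to a constant unit. The weights $h_k$ on a string are bounded, by (U3), and the $[m]$ are invertible. So the Lefschetz decomposition holds for the left action on $\mathbf U_W$. That is, $\mathbf e^m$ is injective in weight $-m$, and $\mathbf U_W$ is spanned by elements $\mathbf e^jy$ with $y$ of some weight $-m\leq0$ and $\mathbf e^{m+1}y=0$.

By the choice of $k$, the element $\mathbf u$ lowers the weight by some $c>0$. Then $\mathbf uy$ has weight $-m-c$ and is killed by $\mathbf e^{m+c}$. Hence $\mathbf uy=0$, and $\mathbf u=0$. ∎

In particular $\mathbf U_W$ has an anti-involution which fixes the $R_v$ and exchanges $e_{k,s}$ with $f_{k,s}$. Under $\Phi$ it corresponds to transposition.

**4.5.** Let $\mathbf A$ be the one-vertex version of $\mathbf U_W$. It is generated by the rings $R(G\times GL_r)$ and by $e_s,f_s$, subject to (U2), (U3) and (3.2). Lemmas 3 and 4 hold in this setting, with the same proofs.

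**Lemma 5.** *The map $\mathbf A\to\mathbf B$ is an isomorphism.*

*Proof:* If $r\geq r'$, a point of $\mathcal T_r\times_{\mathcal N}\mathcal T_{r'}$ lies over $\partial\mathcal T_r$ or on the diagonal. So the map is surjective, by Lemma 3(i), transposition and induction on $r+r'$.

Let $a$ be a symmetric Laurent polynomial in a set $Z$ of $m$ variables. Let $f[a]$ be the image in $\mathbf A$ of any $\mathbf u$ with $\operatorname{Sh}(\mathbf u)=a$. It is well defined by Lemma 4 and (4.1). Define $e[b]$ similarly, for $b$ in a set $Z'$ of $m'$ variables.

Filter $\mathbf A$ by the length of words. Then $\operatorname{gr}\mathbf A$ is the sum of the images of the maps
$$R(G\times GL_m\times GL_r\times GL_{m'})\to\operatorname{gr}\mathbf A,\qquad a\otimes g\otimes b\mapsto f[a]\,g\,e[b].$$
The source is spanned by the products $a\,b\,\tilde g(V+Z+Z')$ with $\tilde g\in R(G\times GL_{r+m+m'})$. The $e$'s commute with the $f$'s in $\operatorname{gr}\mathbf A$. So, by (U2), such a product is mapped to $e[b]\,\tilde g\,f[a]$.

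By (U3), the map therefore factors through the quotient in which $(V+Z+Z')(u)$ divides $E(u)$. This quotient is free over $R(G)$, of rank $\binom{N}{r,\,m,\,m',\,N-r-m-m'}$. These ranks add up to $4^N$. Thus $\mathbf A$ has $4^N$ generators over $R(G)$ and maps onto a free module of rank $4^N$. ∎

Let $\mathcal Y$ be as in Section 4.3, and put $\mathcal F_r=K(\mathcal T_r\times_{\mathcal N}\mathcal Y)$. If $X$ is proper over $\mathcal T_r$ and $a\in K^G(X\times_{\mathcal N}\mathcal T_{r'})$, let $\bar a\in\mathbf B$ be the direct image of $a$.

**Lemma 6.** *Let $\Phi:\bigoplus\mathcal F'_m\to\bigoplus\mathcal F_m$ be a morphism of $\mathbf B$-modules which is bijective for $m<r$. There is a linear map $\sigma:K(\partial\mathcal T_r\times_{\mathcal N}\mathcal Y)\to\mathcal F'_r$ such that*
$$\sigma(a\star\Phi(y))=\bar a\,y$$
*for all $r'$, all $a\in K^G(\partial\mathcal T_r\times_{\mathcal N}\mathcal T_{r'})$ and all $y\in\mathcal F'_{r'}$.*

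*Proof:* Let $C\subset\mathcal T_r\times\mathcal T_{r-1}$ be the Hecke correspondence, and let $X$ be $C$ or $C\times_{\mathcal T_r}C$. We claim that
$$K(X\times_{\mathcal N}\mathcal Y)=\sum_{m<r}K^G(X\times_{\mathcal N}\mathcal T_m)\star\mathcal F_m.\tag{4.2}$$
Let $O_m$ be the orbit of the square-zero matrices of rank $m$. Over $O_m$, the variety $X$ is empty if $m\geq r$, and is otherwise a tower of Grassmann bundles. So over $O_m$ the left side is spanned by products of vector bundles on $X|_{O_m}$ with classes on $\mathcal Y|_{O_m}$. The map $\mathcal T_m\to\overline O_m$ is an isomorphism over $O_m$. So these products are restrictions of elements of the $m$-th summand, which is supported over $\overline O_m$. Induction on $m$ proves (4.2).

The same argument applies with $C$ in place of $\mathcal Y$. Hence the diagonal of the smooth variety $C$ has class $\sum_ia_i\star b_i$, where each term factors through some $\mathcal T_m$ with $m<r$. For $\xi\in K(C\times_{\mathcal N}\mathcal Y)$ put
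$$\sigma(\xi)=\sum_i\bar a_i\,\Phi^{-1}(b_i\star\xi).$$
If $a\in K^G(C\times_{\mathcal N}\mathcal T_{r'})$, then $b_i\star a\in\mathbf B$. So $\sigma(a\star\Phi(y))=\sum_i\bar a_i(b_i\star a)y=\bar ay$.

By this formula and (4.2), $\sigma$ takes the same value on the two direct images of any class on $(C\times_{\mathcal T_r}C)\times_{\mathcal N}\mathcal Y$. Now apply Lemma 2 to $C\to\partial\mathcal T_r$. It shows that $\sigma$ descends, and that every $a$ in the statement lifts to $C$. ∎

**4.6.** *Proof of (b).* We prove that $\Phi:1_v\mathbf U_W1_{v'}\to K(Z_{v,v'})$ is bijective, by induction on $|v|+|v'|$. Using the anti-involution, we may assume that $|v|\geq|v'|$. Write $Z=Z_{v,v'}$. Let $\Delta$ be the diagonal if $v=v'$, and the empty set otherwise.

1. Put $Z^\circ=Z\setminus(\Delta\cup\bigcup_k\partial_kZ)$. Suppose that $(\xi,\xi')\in Z^\circ$ is fixed by an element of $T_W$ lying over an admissible point $\tau$.

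The quotient of $\xi$ by its smallest subtriple is a $\mathbb C[x,y]$-module. Its support is finite and $\tau$-stable, hence contained in $\{0\}$. As $\xi$ has no quotient $S_k$, this module is zero. Then $\pi(\xi')=\pi(\xi)$ forces the smallest subtriple of $\xi'$ to be $\xi$. Since $|v'|\leq|v|$ we get $\xi'=\xi$, a contradiction.

By localization, all the K-groups of $Z^\circ$ vanish over $\mathbb k$. So $K(Z)=K(\Delta\cup\bigcup_k\partial_kZ)$. By Lemma 2, a linear map on $K(Z)$ is the same as a family of linear maps on $K(\Delta)$ and the $K(\partial_kZ)$ which agree on the pairwise intersections.

2. By Lemma 5, $\bigoplus_{v_k}1_v\mathbf U_W1_{v'}$ is a $\mathbf B$-module and $\Phi$ is $\mathbf B$-linear. The induction hypothesis and Lemma 6 give maps $\sigma_k:K(\partial_kZ)\to1_v\mathbf U_W1_{v'}$ such that
$$\sigma_k(f_{k,s}\cdot\Phi(y))=f_{k,s}\,y.\tag{4.3}$$
By Lemma 3(i), $\Phi\sigma_k$ is the direct image map.

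3. We show that $\sigma_k$ and $\sigma_l$ agree on $K(\partial_{kl}Z)$. By Lemma 3(ii) and the induction hypothesis, it suffices to consider $\kappa\cdot\Phi(y)$ with $\kappa\in K(\partial_{kl}\mathcal M_d)$.

By Lemma 3(i), the image of $\kappa$ in $K(\partial_k\mathcal M_d)$ is represented by some $\mathbf u_k\in\sum_sf_{k,s}\mathbf F$. Associativity with supports and (4.3) give $\sigma_k(\kappa\cdot\Phi(y))=\mathbf u_ky$. In the same way $\sigma_l(\kappa\cdot\Phi(y))=\mathbf u_ly$. Since $\operatorname{Sh}(\mathbf u_k)=\operatorname{Sh}(\mathbf u_l)$, these are equal by Lemma 4.

4. Suppose that $v=v'$. For $g\in R_{v-\alpha_k}$ consider the class $f_{k,s}\cdot g\in K(\partial_k\Lambda_v)$. We claim that
$$\sigma_k\bigl(\Delta_*(f_{k,s}\cdot g)\bigr)=f_{k,s}(g),\tag{4.4}$$
where the right side is the image in $\mathbf U_W$ of the element (2.3) of $R_v/\mathfrak a_v$.

We may assume that $g=g_1g_2$, where $g_1$ involves only $V_k$ and $g_2$ does not involve $V_k$. By the first description of $C_k$ and base change, $f_{k,s}\cdot g$ is $g_2$ times the pull-back with supports of $f_s\cdot g_1\in K^G(\partial\mathcal T_{v_k})$. So $\Delta_*(f_{k,s}\cdot g)=a\star\Phi(g_21_v)$ with $a=\Delta_*(f_s\cdot g_1)$. As $\bar a$ is the tautological class $f_s(g_1)$, Lemma 6 gives (4.4).

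If $g\in J_{v-\alpha_k}$, the left side of (4.4) is zero. So Theorem 1 shows that $J_v$ maps to zero in $\mathbf U_W$. By Lemma 1 we get a map
$$\sigma_\Delta:K(\Delta)=R_v/J_v\to1_v\mathbf U_W1_v.$$
By (4.4) and Lemma 3(i), it agrees with $\sigma_k$ on $K(\Delta\cap\partial_kZ)$.

5. The maps $\sigma_k$ and $\sigma_\Delta$ glue to a map $\sigma:K(Z)\to1_v\mathbf U_W1_{v'}$ with $\Phi\sigma=\mathrm{id}$. By (3.3) and (4.3), $\sigma$ is surjective. Hence $\Phi$ is bijective. ∎

**4.7.** *Proof of (c).* If $\tau=(q_0,t_0)$ is admissible, we specialize (b). Up to exchanging $q$ and $t$, two cases remain.

1. Suppose that $q_0^m=1$, with $m$ a positive multiple of $n$. Consider the ideals
$$\bigl((x^m-1)^2,\,y\bigr)\qquad\text{and}\qquad\bigl(x^m-1,\,y^2\bigr)$$
of $\mathbb C[x,y]$. The duals of the quotient rings, framed by a simple summand of $W$, are distinct points $\xi,\xi'$ of the same $\Lambda_v$. They are fixed by $\tau$, they have the same image under $\pi$, and they have no quotient $S_k$.

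So $Z^\circ$ has a $\tau$-fixed point. The trace of $\tau$ at the generic point of a component of the fixed locus is a nonzero linear form on the specialization of $K(Z^\circ)$. The group $K(Z_{v,v})$ maps onto $K(Z^\circ)$, and by (3.3) the image of $\Phi$ maps to zero. Thus $\Phi_\tau$ is not surjective.

2. Suppose that $\hbar_0=q_0t_0$ has order $\ell>1$. For $c\in\mathbb C^\times$ consider the multiset of coloured eigenvalues
$$V^0=c\,\{1,\hbar_0,\dots,\hbar_0^{\ell-1}\}\cdot(S_0+q_0S_1),$$
of dimension $v^0$. The substitution $V\mapsto V+V^0$ does not change $\psi_k$, because $\hbar_0V^0=V^0$. It preserves (U3), because $V^0_k(u)$ divides $(q_0V^0_{k-1}+t_0V^0_{k+1})(u)$. Together with the rescaling of $\mathbf x_k^-$ by $\gamma_k(v^0)$, it defines an endomorphism of the specialized algebra $\mathbf U_W$. This endomorphism takes $1_{v+v^0}$ to $1_v$ and kills the other idempotents.

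It takes $\det(V_0)1_{v^0}$ to $\pm c^\ell1_0$, with $c$ arbitrary. So $\det(V_0)1_{v^0}$ is not integral over $R(GL_\Gamma(W))$. Its image under $\Phi_\tau$ is integral, by Lemma 1(i). Thus $\Phi_\tau$ is not injective.

Finally, suppose in addition that $w_k\geq\ell$. Then $Z_{\ell\alpha_k,0}$ is a Grassmannian. The image of $\Phi_\tau$ in its K-group is spanned by the tautological classes $\operatorname{Sh}(\mathbf u)$. These all vanish at the point $(1,\hbar_0,\dots,\hbar_0^{\ell-1})$. So $\Phi_\tau$ is not surjective for such $W$. ∎

## 5. Proof of Theorem 1.

**5.1.** The inclusion $\supset$ follows from Section 2.3. For the converse we may replace $G_W$ by $T_W$ and complete at a maximal ideal. Such an ideal gives an admissible point $(q_0,t_0)$ and two finite multisets $\mathbf v,\mathbf w$ in the group $\mathbb C^\times\times I$, which record the eigenvalues on the $V_k$ and the $W_k$. We write this group multiplicatively and put
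$$\mathsf q=(q_0,1),\qquad\mathsf t=(t_0,-1),\qquad\mathsf h=\mathsf{qt}.$$
Then $\mathsf q$ and $\mathsf t$ have infinite order, and $\mathsf h$ is trivial or has infinite order.

Let $R_{\mathbf v},J_{\mathbf v},\mathfrak a_{\mathbf v}$ be the completions. By Hensel's lemma we have $V=\sum_\mu V_\mu$ and $W=\sum_\mu W_\mu$, where the rank $v_\mu$ of $V_\mu$ is the multiplicity of $\mu$ in $\mathbf v$. Put
$$E_\mu=W_\mu+qV_{\mu/\mathsf q}+tV_{\mu/\mathsf t},\qquad D_\mu=E_\mu-V_\mu,\qquad H_\mu=D_\mu-\hbar V_{\mu/\mathsf h}.$$
The ideal $\mathfrak a_{\mathbf v}$ says that $V_\mu(u)$ divides $E_\mu(u)$ for each $\mu$, and $D_\mu(u)$ denotes the quotient. The ideal $J_{\mathbf v}$ is the vanishing ideal of the multipartitions which specialize to $\mathbf v$. Up to units and modulo $\mathfrak a_{\mathbf v}$, the maps $\rho_k$ split into the maps
$$\rho_\nu(g)=\operatorname{Res}\frac{g\,D_{\mathsf h\nu}(\hbar z)}{V_\nu(z)}\,dz,\qquad g\in R_{\mathbf v}[z]/(V_\nu(z)).$$
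We must prove that $J_{\mathbf v}$ is equal to
$$J'_{\mathbf v}=\mathfrak a_{\mathbf v}+\sum_\nu\rho_\nu(J_{\mathbf v-\nu}).$$
The first step is an $\mathfrak{sl}_2$ reduction, in the spirit of the algorithm of [FM].

**Lemma 7.** *If $H_\mu$ has negative rank, then $J_{\mathbf v}=\mathfrak a_{\mathbf v}+\sum_{\nu\in\mu\mathsf h^{\mathbb Z}}\rho_\nu(J_{\mathbf v-\nu})$.*

*Proof:* We may assume that $\mathfrak a_{\mathbf v}\neq R_{\mathbf v}$. Put $o=\mu\mathsf h^{\mathbb Z}$ and $E=\sum_{\nu\in o}E_\nu$. Let $S$ be the completed ring of all the variables except the $V_\nu$ with $\nu\in o$. Then $\mathbf B$ acts on $\bigoplus_rK^G(\mathcal T_r)\otimes_{R(G)}S$. This module is the product of the rings $R_{\mathbf v'}$, taken modulo the divisibility relations at $o$, over the $\mathbf v'$ which agree with $\mathbf v$ outside $o$. Let $\mathcal J=\bigoplus_r\mathcal J_r$ be the vanishing ideal of the multipartitions.

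Up to units and shifts of $s$, the elements $f_s(g)$ and $e_s(g)$ are the sums of the residues of $z^sg(V-z)H(\hbar z)$ and of $z^sg(V+z)/H(z)$ in $\mathbb C^\times$. At a multipartition, (2.2) shows that the poles are simple and lie at removable, respectively addable, boxes. So $\mathcal J$ is stable under $e_s$ and $f_s$. By Lemma 5 it is a $\mathbf B$-submodule.

The class $f_s(1)$ comes from $\partial\mathcal T_r$. By Lemma 3(i), its diagonal class belongs to $\sum_{s'}f_{s'}\mathbf B$. Hence
$$f_s(1)\,\mathcal J_r\subset\sum_{s'}f_{s'}(\mathcal J_{r-1}).$$
By hypothesis, $V(z)$ does not divide $D(\hbar z)$ at the closed point $\mathbf v$. So one of the $f_s(1)$ is a unit there. ∎

**5.2.** Suppose first that $\mathsf q^a\mathsf t^b\neq1$ for all nonzero $(a,b)\in\mathbb N^2$. Consider the partial order generated by $\mu<\mathsf q\mu$ and $\mu<\mathsf t\mu$. Let $\Sigma$ be the set of the elements which are less than or equal to some element of $\mathbf v$. We prove by induction on $|v|$, for all $W$, that
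$$J_{\mathbf v}=\mathfrak a_{\mathbf v}+\sum_{\mathsf h\nu\in\Sigma}\rho_\nu(J_{\mathbf v-\nu}).\tag{5.1}$$
The case $v=0$ is trivial. Neither side involves the $W_\mu$ with $\mu\notin\Sigma$, so we may assume that these are zero.

Let $\mu$ be maximal in $\mathbf v$. Then $D_{\mathsf h\mu}=0$ and $H_{\mathsf h\mu}=-\hbar V_\mu$. By Lemma 7, it suffices to show that $\rho_\mu(J_{\mathbf v-\mu})$ lies in the right side of (5.1). By induction, $J_{\mathbf v-\mu}$ is the sum of $\mathfrak a_{\mathbf v-\mu}$ and of the $\rho_\nu(J_{\mathbf v-\mu-\nu})$ with $\mathsf h\nu\in\Sigma$.

The class $V_\mu$ occurs in no $E_{\mu'}$ with $\mu'\in\Sigma$. So $\mathfrak a_{\mathbf v-\mu}$ lies in the ideal generated by $\mathfrak a_{\mathbf v}$, and $\rho_\mu(\mathfrak a_{\mathbf v-\mu})\subset\mathfrak a_{\mathbf v}$. For the same reason, modulo $\mathfrak a_{\mathbf v}$ the polynomial $D_{\mathsf h\nu}(u)$ attached to $\mathbf v-\mu$ is a multiple of the one attached to $\mathbf v$. They are equal unless $\mathsf h\nu=\mu$. Since $\nu\neq\mu$ we can exchange the two residues, and we get
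$$\rho_\mu\rho_\nu(J_{\mathbf v-\mu-\nu})\subset\mathfrak a_{\mathbf v}+\rho_\nu\rho_\mu(J_{\mathbf v-\mu-\nu})\subset\mathfrak a_{\mathbf v}+\rho_\nu(J_{\mathbf v-\nu}).$$
This proves (5.1).

**5.3.** In the remaining case, the relations between $\mathsf q$ and $\mathsf t$ are generated by one relation $\mathsf q^a\mathsf t^b=1$ with $a,b>0$. We keep only the finitely many cosets of $\langle\mathsf q,\mathsf t\rangle$ which meet $\mathbf v$ or $\mathbf w$. On them we fix an integer **height** such that
$$\operatorname{ht}(\mathsf q\mu)=\operatorname{ht}(\mu)-b,\qquad\operatorname{ht}(\mathsf t\mu)=\operatorname{ht}(\mu)+a.$$
Its fibers are finite. Put
$$\mathsf A_\mu=tV_{\mu/\mathsf t}-V_\mu+\sum_{i\geq0}q^iW_{\mu/\mathsf q^i},\qquad\mathsf B_\mu=qV_{\mu/\mathsf q}-V_\mu+\sum_{i\geq0}t^iW_{\mu/\mathsf t^i}.$$
Then
$$\mathsf A_\mu-q\mathsf A_{\mu/\mathsf q}=H_\mu=\mathsf B_\mu-t\mathsf B_{\mu/\mathsf t}.\tag{5.2}$$

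**Lemma 8.** *Modulo $J'_{\mathbf v}$, the series $\mathsf A_\mu(u)$ and $\mathsf B_\mu(u)$ are polynomials.*

*Proof:* By symmetry we treat only $\mathsf A_\mu$. We have $\mathsf A_{\mu/\mathsf q^i}=0$ for large $i$. So by induction we may assume that $(q\mathsf A_{\mu/\mathsf q})(u)$ is congruent to its polynomial part $P(u)$. Put $\nu=\mu/\mathsf h$. By (5.2),
$$\mathsf A_\mu(u)\equiv P(u)D_\mu(u)/(\hbar V_\nu)(u).$$
Up to powers of $\hbar$, the coefficients of the negative powers of $u$ on the right are the $\rho_\nu(z^sP(\hbar z))$ with $s\geq0$.

Let $\mathsf A'$ be the class $q\mathsf A_{\mu/\mathsf q}$ attached to $\mathbf v-\nu$. By (2.2) it is a genuine representation at every multipartition. So $\mathsf A'(u)$ is a polynomial modulo $J_{\mathbf v-\nu}$. Since $(q\mathsf A_{\mu/\mathsf q})(u)=(u-\hbar z)\mathsf A'(u)$, the element $P(\hbar z)$ lies in the ideal generated by $J_{\mathbf v-\nu}$. ∎

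If some $\mathsf A_\mu$ or $\mathsf B_\mu$ has negative rank, the lemma gives $J'_{\mathbf v}=R_{\mathbf v}$. So we assume that all these ranks are nonnegative.

**5.4.** We now use a variety of Bott–Samelson type, suggested by the relation between quiver varieties and affine Grassmannians [MV], [BF]. Give the variables $x,y$ the degrees $\mathsf q,\mathsf t$ and the $T$-weights $q,t$. Put
$$\Omega=W\otimes\mathbb C[x^{\pm1},y],\qquad\Omega^-=W\otimes x^{-1}\mathbb C[x^{-1},y].$$
The graded pieces $\Omega^-_\mu$ are finite dimensional, and they vanish in small height.

Let $X_{\mathbf v}$ be the set of graded $\mathbb C[x,y]$-submodules $M\subset\Omega$ whose quotient $Q=\Omega/M$ satisfies $\dim Q_\mu=v_\mu+\dim\Omega_\mu^-$ for all $\mu$. Here negative $v_\mu$ are allowed. On $X_{\mathbf v}$ put $V_\mu=Q_\mu-\Omega^-_\mu$. Then $\mathsf A_\mu$ and $\mathsf B_\mu$ are the classes of $(M/yM)_\mu$ and $(M/xM)_\mu$.

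We can choose the spaces $M_\mu$ by increasing height, subject only to
$$yM_{\mu/\mathsf t}\subset M_\mu\subset x^{-1}M_{\mathsf q\mu}.\tag{5.3}$$
The outer spaces are already chosen. They are nested, since $x^{-1}yM_{\mathsf q\mu/\mathsf t}$ lies between them. There is no choice in small height, where $Q_\mu=0$, nor in large height, where $\mathsf A_\mu$ has rank $0$. So $X_{\mathbf v}$ is a finite tower of Grassmann bundles.

It follows that its $T_W$-equivariant K-ring is generated by the coefficients of the polynomials $\mathsf A_\mu(u)$ and $\mathsf B_\mu(u)$. The only relations are their prescribed values in small height and the identities
$$(q\mathsf A_{\mu/\mathsf q}+\mathsf B_\mu)(u)=(\mathsf A_\mu+t\mathsf B_{\mu/\mathsf t})(u).$$
By Lemma 8 and (5.2), we get an $R(T_W)$-algebra homomorphism
$$\varphi:K(X_{\mathbf v})\to R_{\mathbf v}/J'_{\mathbf v},\qquad V_\mu(u)\mapsto V_\mu(u).$$

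Let $Y_\mu\subset X_{\mathbf v}$ be the closed subset where $M_\mu\cap\Omega^-_\mu\neq0$. We have $Y_\mu\subset Y_{\mathsf t\mu}$, with equality in large height. So $Y=\bigcup_\mu Y_\mu$ is a finite union.

**Lemma 9.** *The map $\varphi$ vanishes on the image of $K(Y)$.*

*Proof:* 1. Let $\partial_\nu\subset X_{\mathbf v}$ be the locus where $Q$ has a nonzero socle in degree $\nu$. It is empty for almost all $\nu$. Let $P$ be the variety of pairs $M\subset M'$ in $X_{\mathbf v}\times X_{\mathbf v-\nu}$, with projections $p,p'$, and put $z=M'/M$. Primes refer to $\mathbf v-\nu$. The conditions
$$yM'_{\mu/\mathsf t}\subset M_\mu\subset M'_\mu\subset x^{-1}M_{\mathsf q\mu}$$
exhibit $P$ as a tower of flag bundles. So $P$ is empty or smooth. Adding the dimensions of the fibers and using (5.2) gives
$$\dim P=\dim X_{\mathbf v}-\operatorname{rank}H_{\mathsf h\nu}-1=\dim X_{\mathbf v-\nu}+\operatorname{rank}H'_\nu-1.$$
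Hence $P$ is a transversal zero locus in two ways.

- It is the zero locus of $z\to N$ in the bundle of lines of $Q_\nu$. Here $N$ is the kernel of the surjection $q^{-1}Q_{\mathsf q\nu}\oplus t^{-1}Q_{\mathsf t\nu}\to\hbar^{-1}Q_{\mathsf h\nu}$. Its class is $\hbar^{-1}D_{\mathsf h\nu}+\Omega^-_\nu$.
- It consists of the quotient lines of $(M'/yM')_\nu$ which kill the image of $x:(M'/yM')_{\nu/\mathsf q}\to(M'/yM')_\nu$. The kernel of this last map is $\hbar$ times the socle of $Q'$ in degree $\nu/\mathsf h$.

Since $yM'\subset M$, we have $M\in Y$ if and only if $M'\in Y'$. So each $\eta\in K(Y')$ gives classes
$$p_*(z^sp'^*\eta)\in K(Y\cap\partial_\nu).\tag{5.4}$$
The image of $\eta$ in $K(X_{\mathbf v-\nu})$ is a polynomial $g$ in the coefficients of the series $V_\mu(u)$. It vanishes at the multipartitions, viewed as monomial submodules of $W\otimes\mathbb C[x,y]$, because these lie outside $Y'$. By the first description, up to a unit and a shift of $s$, the image of (5.4) in $K(X_{\mathbf v})$ is
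$$\operatorname{Res}\ z^sg(V-z)\,\frac{N(z)}{Q_\nu(z)}\,dz.$$
After applying $\varphi$, the factor $\Omega^-_\nu(z)$ cancels. What remains is a multiple of $\rho_\nu(z^sg)$, which lies in $J'_{\mathbf v}$. So $\varphi$ kills the classes (5.4).

2. We deduce that $\varphi$ kills $K(Y\cap\partial_\nu)$. Suppose first that $\mathsf h\neq1$. Then $M\in\partial_{\nu/\mathsf h}$ if and only if $M'\in\partial'_{\nu/\mathsf h}$, and away from this locus $p'$ is a projective bundle. By Lemma 2, the classes (5.4) span $K(Y\cap\partial_\nu)$ modulo classes supported on $Y\cap\partial_{\nu/\mathsf h}$. As $\mathsf h$ has infinite order, we conclude by induction along $\nu\mathsf h^{\mathbb Z}$.

Suppose now that $\mathsf h=1$. The part of $Y$ where the socle has dimension $c\geq1$ in degree $\nu$ is a Grassmann bundle over the set $Y\setminus\partial_\nu$ attached to $\mathbf v-c\nu$. Over it, the composite of $c$ correspondences $P$ is the bundle of full flags in the socle. By the second description, the excess factor is $\prod_{i<j}(1-\hbar z_j/z_i)$. By (4.1), the $c$-fold iterates of (5.4) restrict to a spanning set of the K-group of this stratum. Descending induction on $c$ shows that the classes (5.4) span $K(Y\cap\partial_\nu)$.

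3. We show that $\varphi$ kills $K(Y_\mu)$, by induction on the height. Let $\tilde Y\subset X_{\mathbf v}\times\mathbb P(\Omega_\mu^-)$ be the scheme of pairs $(M,\ell)$ with $\ell\subset M$. It is the zero locus of $\ell\to Q_\mu$. By Lemma 2, $K(\tilde Y)$ maps onto $K(Y_\mu)$.

Suppose that $\ell=y\ell'$ with $\ell'\subset\Omega^-$. Then $\ell'\subset M$, or $y$ is not injective on $Q$. In the second case $Q$ has a nonzero socle, because $x$ is locally nilpotent on $Q$. So $M$ lies in $Y_{\mu/\mathsf t}$ or in some $Y\cap\partial_\nu$. Classes supported there are killed by $\varphi$.

It remains to consider the open set $\tilde Y^\circ$ where $\ell\not\subset y\Omega$. For such $\ell$ and $i\geq0$, replace the lower bound in (5.3) at the step $\mathsf q^i\mu$ by its direct sum with $x^i\ell$. This shows that $\tilde Y^\circ$ is empty, or is a tower of Grassmann bundles over an open part of $\mathbb P(\Omega^-_\mu)$. Its codimension is
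$$\sum_{i\geq1}\operatorname{rank}\mathsf B_{\mathsf q^i\mu}=\operatorname{rank}Q_\mu.$$
So $\tilde Y^\circ$ is a transversal zero locus, and its K-group is spanned by restrictions of classes on $X_{\mathbf v}\times\mathbb P(\Omega^-_\mu)$.

Thus we need only consider the direct images to $X_{\mathbf v}$ of the multiples of the Koszul class $\wedge(\ell Q_\mu^*)$. They are combinations of the elements
$$\operatorname{Res}\ \ell^s\,\frac{Q_\mu(\ell)}{\Omega_\mu^-(\ell)}\,d\ell.$$
These are killed by $\varphi$, since $\varphi(Q_\mu(u))=V_\mu(u)\,\Omega_\mu^-(u)$ and $V_\mu(u)$ is a polynomial over $R_{\mathbf v}$. ∎

**5.5.** Choose a generic cocharacter of $T_W$ under which $M$ tends to its initial module, for an order which first takes the highest power of $x$. We have $M\cap\Omega^-=0$ if and only if this initial module lies in $W\otimes\mathbb C[x,y]$. So the open set $X_{\mathbf v}\setminus Y$ is the union of the Białynicki-Birula cells of the multipartitions. Its K-group is therefore free, and it injects into the K-group of these fixed points.

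By flatness of completion, $J_{\mathbf v}$ is generated by polynomials $g$ in the coefficients of the $V_\mu(u)$. Such a $g$ defines a class in $K(X_{\mathbf v})$ which vanishes at the multipartitions. This class is zero on $X_{\mathbf v}\setminus Y$, so it comes from $K(Y)$. By Lemma 9 we get $g\in J'_{\mathbf v}$. This completes the proof of Theorem 1, and hence of Theorem 2. ∎
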